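\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[An invariant measure for a walk driven by exclusion]
{An explicit invariant measure for the variable speed random walk driven by symmetric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menezes, Peterson and Xie proved a quenched invariance principle, with explicit variance, for a symmetric random walk slowed down by the particles of a simple symmetric exclusion process. We give a short proof of their theorem. The environment viewed from the walk turns out to have a product invariant measure, which differs from the Bernoulli equilibrium only at the origin. Its invariance is a one-line computation, and the variance then comes from the ergodic theorem. The same measure improves their rate of convergence for the quadratic variation from $t^{-1/15}$ to $t^{-1/2}$.
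\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the quenched invariance principle of Menezes, Peterson and Xie \cite{mpx}. Their model is a nearest-neighbour walk on $\ZZ$ whose environment is the simple symmetric exclusion process (SSEP) in equilibrium.

Walks driven by the SSEP are hard to analyse because the environment mixes slowly. Most of the literature concerns walks whose drift depends on the occupation of the current site. For these, Huveneers and Simenhaus \cite{hs} proved limit theorems when the environment is very fast or very slow. Hil\'ario, Kious and Teixeira \cite{hkt} obtained a law of large numbers for all but at most two densities, and Jara and Menezes \cite{jm} found the fluctuations in a weakly asymmetric regime.

The walk of \cite{mpx} has no drift. It jumps to each neighbour at rate $c=1$ from an empty site and at rate $c=1-\lambda$ from an occupied one. It is therefore a martingale, and what has to be found is the growth rate of its quadratic variation. The classical method, due to Papanicolaou and Varadhan \cite{pv}, Lawler \cite{lawler} and Kozlov \cite{kozlov}, is to construct an absolutely continuous invariant measure for the environment viewed from the walk, check that it is ergodic, and apply the ergodic theorem. Deuschel, Guo and Ram\'irez \cite{dgr} did this for time-dependent balanced environments by means of a parabolic maximum principle. Their theorem covers the present model when $\lambda<1$, but it gives no formula for the measure or for the value of the variance. The proof in \cite{mpx} covers all $\lambda\in[0,1]$ and computes the variance without an invariant measure. It uses two replacement estimates, concentration bounds, the lateral decoupling inequality of \cite{hkt}, and a Borel--Cantelli argument to pass from the annealed to the quenched law.

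Our observation is that the invariant measure can be written down: its density with respect to the Bernoulli measure is proportional to $1/(1+c)$. For a walk with positive rates in a frozen environment, the familiar density is $1/c$. The additional $1$ appears because the value under the walk is replaced by a neighbouring value in two ways, by a jump at rate $c$ and by an exchange at rate $1$. With this measure in hand, the classical method proves the theorem with no replacement or decoupling estimates and no choice of scales.

The factor $1+c$ already occurs in \cite{mpx}, in the action of the generator on the occupation variables (see \eqref{eq:linear} below), and that formula suggested the density. To our knowledge the invariant measure has not been noticed before. No result of \cite{mpx}, \cite{dgr} or \cite{hkt} is used in our proofs.

\section{Model and statement of the theorem}

Fix $\rho,\lambda\in[0,1]$ and $T>0$. Let $\Omega=\{0,1\}^{\ZZ}$, and let $\mu$ be the Bernoulli product measure on $\Omega$ with density $\rho$. For $\xi\in\Omega$, write $\xi^{y,y+1}$ for the configuration with the values at $y$ and $y+1$ exchanged, and put $(\theta_k\xi)_x=\xi_{x+k}$. A function on $\Omega$ is \emph{local} if it depends on finitely many coordinates. For local $f$, set
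\[
Sf(\xi)=\sum_{y\in\ZZ}\bigl[f(\xi^{y,y+1})-f(\xi)\bigr],
\qquad
Df(\xi)=f(\theta_1\xi)+f(\theta_{-1}\xi)-2f(\xi).
\]

The SSEP is the Markov process $\eta=(\eta(t))_{t\ge0}$ with generator $S$. It is stationary when $\eta(0)\sim\mu$, and $Q_\mu$ denotes its law in that case. Given the trajectory $\eta$, the \emph{quenched} law $P^\eta$ is the law of the walk $X$ that starts at $0$ and, at time $t$, jumps from $x$ to each of $x\pm1$ at rate $1-\lambda\eta_x(t)$. The \emph{annealed} law of the pair $(\eta,X)$ is $\PP=Q_\mu(\mathrm d\eta)P^\eta(\mathrm dX)$. When $\eta(0)$ has another distribution $\nu$, we write $\PP_\nu$ instead.

The environment viewed from the walk is $\xi(t)=\theta_{X_t}\eta(t)$. It is the Markov process on $\Omega$ with $\xi(0)=\eta(0)$ and generator
\begin{equation}\label{eq:L}
Lf=Sf+c\,Df,\qquad\text{where } c(\xi)=1-\lambda\xi_0 .
\end{equation}

The main theorem is \cite[Theorem 2.1]{mpx}.

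\begin{theorem}\label{t1}
For $Q_\mu$-almost every $\eta$, the process $(X_{nt}/\sqrt n)_{t\in[0,T]}$ converges in law under $P^\eta$, in the $J_1$ topology, to $\sigma B$ as $n\to\infty$. Here $B$ is a standard Brownian motion and
\[
\sigma^2=2-\frac{4\lambda\rho}{2-\lambda(1-\rho)} .
\]
\end{theorem}

The variance is positive except when $\lambda=\rho=1$, in which case the walk never moves. Its value comes from the following law of large numbers, which is \cite[Theorem 2.2]{mpx} with almost sure convergence in place of convergence in probability.

\begin{theorem}\label{t2}
For $Q_\mu$-almost every $\eta$, we have $P^\eta$-almost surely
\begin{equation}\label{eq:lln}
\lim_{t\to\infty}\frac1t\int_0^t\xi_0(s)\dd s=\rho_*:=\frac{2\rho}{2-\lambda(1-\rho)} .
\end{equation}
\end{theorem}

The error in \eqref{eq:lln} is measured by
\[
Y_t:=\int_0^t(2-\lambda\xi_0(s))(\xi_0(s)-\rho)\dd s
=\bigl(2-\lambda(1-\rho)\bigr)\int_0^t(\xi_0(s)-\rho_*)\dd s .
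\]
The last theorem sharpens the bound $C(\epsilon)t^{-1/15}$ of \cite[Theorem 2.3]{mpx}. It is not needed for the other two.

\begin{theorem}\label{t3}
For $t\ge1$ we have $\EE[Y_t^2]\le20\,t^{3/2}$. Hence, for every $\epsilon>0$,
\[
\PP\bigl(|Y_t|\ge\epsilon t\bigr)\le20\,\epsilon^{-2}\,t^{-1/2}.
\]
\end{theorem}

\section{Proofs}

We use four textbook facts, which are stated in Section \ref{sec:lemmas}. The reduction to Theorem \ref{t2} is the usual one, also made in \cite{mpx}.

\begin{proof}[Proof of Theorem \ref{t1} from Theorem \ref{t2}]
The jump rates are bounded and symmetric. So under $P^\eta$ the walk is a square-integrable martingale, with jumps of size one and predictable quadratic variation
\[
\langle X\rangle_t=2\int_0^t(1-\lambda\xi_0(s))\dd s .
\]
By Theorem \ref{t2}, for $Q_\mu$-almost every $\eta$ we have $\langle X\rangle_t/t\to2-2\lambda\rho_*=\sigma^2$, $P^\eta$-almost surely. Now apply the martingale central limit theorem, Lemma \ref{lem:fclt}.
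\end{proof}

\subsection{Proof of the limit of the occupation time}

Define
\[
w(\xi)=\frac1{1+c(\xi)}=\frac1{2-\lambda\xi_0},
\qquad Z=\int w\dd\mu,
\qquad \mathrm d\nu=\frac wZ\dd\mu .
\]
Both $w$ and $Z$ lie in $[\frac12,1]$, so
\begin{equation}\label{eq:compare}
\tfrac12\mu\le\nu\le2\mu,\qquad\text{and hence}\qquad\PP\le2\,\PP_\nu .
\end{equation}
Under $\nu$ the coordinates are independent. They have mean $\rho$ away from the origin, while
\begin{equation}\label{eq:mean}
\int\xi_0\dd\nu=\frac{\rho/(2-\lambda)}{\rho/(2-\lambda)+(1-\rho)/2}=\rho_* .
\end{equation}

\begin{proposition}\label{prop:main}
Under $\PP_\nu$ the process $(\xi(t))_{t\ge0}$ is stationary and ergodic.
\end{proposition}

\begin{proof}
\emph{Stationarity.} The operators $S$ and $D$ agree on functions of $\xi_0$ alone, since both send $\phi(\xi_0)$ to $\phi(\xi_1)+\phi(\xi_{-1})-2\phi(\xi_0)$. In particular $Sw=Dw$. Both operators are also symmetric in $L^2(\mu)$ on local functions, because exchanges and shifts preserve $\mu$. So for every local $f$,
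\begin{equation}\label{eq:key}
Z\int Lf\dd\nu=\int f\,\bigl[Sw+D(cw)\bigr]\dd\mu=\int f\,D\bigl((1+c)w\bigr)\dd\mu=0,
\end{equation}
as $(1+c)w$ is constant. By Lemma \ref{lem:core}, the process is stationary under $\PP_\nu$.

\emph{Ergodicity.} Let $A\subset\Omega$ be an invariant Borel set, that is,
\[
\PP_\nu\bigl(\xi(0)\in A,\ \xi(t)\notin A\bigr)=0\qquad\text{for all }t>0 .
\]
By \eqref{eq:compare} the same holds under $\PP$. Whatever the trajectory $\eta$, the walk makes no jump during $[0,t]$ with $P^\eta$-probability at least $e^{-2t}$, and on that event $\xi(t)=\eta(t)$. Therefore
\[
Q_\mu\bigl(\eta(0)\in A,\ \eta(t)\notin A\bigr)\le e^{2t}\,\PP\bigl(\xi(0)\in A,\ \xi(t)\notin A\bigr)=0 .
\]
The SSEP is mixing (Lemma \ref{lem:mixing}), so the left side tends to $\mu(A)\mu(A^c)$ as $t\to\infty$. Thus $\mu(A)\in\{0,1\}$, and $\nu(A)\in\{0,1\}$ by \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
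Proposition \ref{prop:main}, the ergodic theorem (Lemma \ref{lem:birkhoff}) and \eqref{eq:mean} show that \eqref{eq:lln} holds $\PP_\nu$-almost surely. By \eqref{eq:compare} it holds $\PP$-almost surely. By Fubini's theorem it holds $P^\eta$-almost surely for $Q_\mu$-almost every $\eta$.
\end{proof}

This completes the proof of Theorem \ref{t1}.

\begin{remark}
The dimension played no role. On $\ZZ^d$, let $S$ sum over all nearest-neighbour edges and $D$ over the $2d$ unit shifts. Then $Sw=Dw$ still holds, and the same proof, with $e^{2dt}$ in place of $e^{2t}$, gives Theorem \ref{t2} with the same $\rho_*$.
\end{remark}

\subsection{Proof of the rate of convergence}

Following \cite{mpx}, we apply a martingale decomposition in the manner of Kipnis and Varadhan \cite{kv} to a linear function of $\xi$. Stationarity of $\nu$ reduces each error term to a second moment of independent variables.

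\begin{proof}[Proof of Theorem \ref{t3}]
Let $n=\lfloor\sqrt t\rfloor$, $N=2n+1$ and $\bar\xi=N^{-1}\sum_{|x|\le n}\xi_x$. Define
\[
g(x)=\frac{(n-|x|)(n-|x|+1)}{2N}\,\mathbf 1_{\{|x|<n\}},
\qquad
u(\xi)=\sum_xg(x)(\xi_x-\rho).
\]
Then $0\le g\le n/2$ and
\[
g(x+1)+g(x-1)-2g(x)=N^{-1}\mathbf 1_{\{|x|\le n\}}-\mathbf 1_{\{x=0\}} .
\]
Since $S\xi_x=D\xi_x=\xi_{x+1}+\xi_{x-1}-2\xi_x$, we have
\begin{equation}\label{eq:linear}
L\xi_x=(1+c)(\xi_{x+1}+\xi_{x-1}-2\xi_x),
\end{equation}
and summation by parts gives $Lu=(1+c)(\bar\xi-\xi_0)$. The integrand of $Y_t$ is therefore $R-Lu$, where $R=(1+c)(\bar\xi-\rho)$. Hence
\begin{equation}\label{eq:decomp}
Y_t=u(\xi(0))-u(\xi(t))+M_t+\int_0^tR(\xi(s))\dd s,
\end{equation}
where $M_r=u(\xi(r))-u(\xi(0))-\int_0^rLu(\xi(s))\dd s$ is Dynkin's martingale.

From $\nu\le2\mu$, $1+c\le2$ and $\rho(1-\rho)\le\frac14$ we get
\[
\int u^2\dd\nu\le\frac12\sum_xg(x)^2\le\frac{n^3}4,
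\qquad
\int R^2\dd\nu\le\frac2N\le\frac1n .
\]
The predictable quadratic variation of $M$ is the time integral of $L(u^2)-2uLu$. By stationarity, and by \eqref{eq:key} with $f=u^2$,
\[
\EE_\nu[M_t^2]=-2t\int uLu\dd\nu=\frac{2t}Z\int u\,(\xi_0-\bar\xi)\dd\mu
\le\frac{2t}Z\,\rho(1-\rho)\,g(0)\le\frac{tn}2 .
\]
Apply Minkowski's inequality to \eqref{eq:decomp}, and use stationarity and $\sqrt t/2\le n\le\sqrt t$:
\[
\EE_\nu[Y_t^2]^{1/2}\le n^{3/2}+\sqrt{\frac{tn}2}+\frac t{\sqrt n}
\le\Bigl(1+\frac1{\sqrt2}+\sqrt2\Bigr)t^{3/4}\le\sqrt{10}\;t^{3/4}.
\]
As $\PP\le2\,\PP_\nu$, this proves the moment bound. The tail bound follows by Chebyshev's inequality.
\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

All four lemmas are standard. The first two are quoted, and for the other two we recall the proofs.

\begin{lemma}[special case of {\cite[Theorem 7.1.4]{ek}}]\label{lem:fclt}
Let $M$ be a c\`adl\`ag square-integrable martingale with $M_0=0$ and jumps of size at most one. Suppose that $\langle M\rangle$ is continuous and that $\langle M\rangle_t/t$ converges in probability to a constant $\sigma^2\ge0$. Then $(M_{nt}/\sqrt n)_{t\in[0,T]}$ converges in law, in the $J_1$ topology, to $\sigma$ times a standard Brownian motion.
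\end{lemma}

\begin{lemma}[Birkhoff's theorem; {\cite[Theorems 3.2.4 and 3.3.1]{dpz}}]\label{lem:birkhoff}
Let $\zeta$ be a stationary c\`adl\`ag Feller process on a compact metric space, with marginal $\nu$. Suppose that $\nu(A)\in\{0,1\}$ for every Borel set $A$ such that $\{\zeta(0)\in A,\ \zeta(t)\notin A\}$ has probability zero for each $t>0$. Then, for every bounded measurable $f$,
\[
\lim_{t\to\infty}\frac1t\int_0^tf(\zeta(s))\dd s=\int f\dd\nu\qquad\text{almost surely}.
\]
\end{lemma}

\begin{lemma}\label{lem:core}
The process $\xi$ is Feller. If a probability measure $\nu$ on $\Omega$ satisfies $\int Lf\dd\nu=0$ for all local $f$, then $\xi$ is stationary under $\PP_\nu$.
\end{lemma}

\begin{proof}
The local functions form a core for the generator of the SSEP on $C(\Omega)$ \cite[Theorem I.3.9 and Chapter VIII]{liggett}. The operator $cD$ is a bounded Markov generator on $C(\Omega)$. So the closure of $L=S+cD$ generates a Feller semigroup, with the same core \cite[Theorem 1.7.1]{ek}. This is the semigroup of $\xi$, because $\xi$ solves the martingale problem for $L$ \cite[Theorem 4.4.1]{ek}. Finally, a probability measure that annihilates the image of a core under the generator is invariant \cite[Proposition I.2.13]{liggett}.
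\end{proof}

\begin{lemma}\label{lem:mixing}
For all Borel sets $A,A'\subset\Omega$,
\[
\lim_{t\to\infty}Q_\mu\bigl(\eta(0)\in A,\ \eta(t)\in A'\bigr)=\mu(A)\mu(A').
\]
\end{lemma}

\begin{proof}
Since $\eta(t)\sim\mu$ for all $t$, we may assume by approximation that $A$ and $A'$ depend only on the sites of a finite set $\Lambda$. In the stirring construction \cite[Section VIII.4]{liggett} we have $\eta_x(t)=\eta_{\pi_t(x)}(0)$. Here $\pi_t$ is a random permutation of $\ZZ$ independent of $\eta(0)$, and $\pi_t(x)$ has the law at time $t$ of a continuous-time simple random walk started at $x$. Hence $\pi_t(\Lambda)\cap\Lambda=\emptyset$ with probability tending to one. Given any such $\pi_t$, the two events are independent and have probabilities $\mu(A)$ and $\mu(A')$.
\end{proof}

\end{document}
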